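\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bG}{\mathbf G}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Wr}{\mathrm{Wr}}

\title{Hodge correlators with coefficients}
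\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define Hodge correlators on a punctured complex curve with coefficients in polarizable variations of Hodge structures with arbitrary quasi-unipotent local monodromy. We prove that they compute the real mixed Hodge structure on the relative completion of the fundamental group, at every ordinary or tangential base point. For constant coefficients this is a theorem of Goncharov. Although Eisenstein series enter the integrands, the integrals converge without regularization. On modular curves they include Rankin--Selberg integrals of cusp forms of all weights $\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $Y$ be the complement of a non-empty finite set $S$ in a compact Riemann surface $X$. Goncharov \cite[Theorem 1.12]{G1} expressed the real mixed Hodge structure on $\pi_1^{\rm nil}(Y)$ through \emph{Hodge correlators}, which are sums over trivalent trees of integrals of Green functions.

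The group $\pi_1^{\rm nil}(Y)$ sees only unipotent local systems. Iterated extensions of arbitrary variations of Hodge structures are governed by Hain's \emph{relative completion} \cite{H1}. On a modular curve this is where the forms of weight greater than two appear, and correlators for that case were announced in \cite[Section 1.2]{G1}. We extend Goncharov's theorem to the relative completion of any curve with respect to any such variations, with no condition at the punctures beyond the usual quasi-unipotence.

\vskip 2mm
For compact K\"ahler manifolds, correlators with constant coefficients were constructed in \cite{G2}. Pridham \cite{Pr} described the mixed Hodge structure on their relative Malcev homotopy types by Green's operators. For open varieties he treats unitary monodromy at infinity, and there the splitting is obtained by an existence argument. For $SL_2(\mathbb Z)$, Brown \cite{B1,B2} studied the periods of the relative completion by iterated integrals. He found Rankin--Selberg integrals among them, and Laplace equations for their single-valued Eisenstein part.

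\vskip 2mm
Unipotent monodromy creates two difficulties. The legs of a tree now carry Eisenstein series, and estimates in the Hodge norm do not give convergence. Moreover the Laplace equations have many solutions of moderate growth, and the right one has to be singled out. We resolve both with a frame near each puncture which depends on the twistor parameter. In this frame the connection form of every admissible variation is bounded along the curve (Theorem \ref{local}).

\subsection{Twistor connections}

Mixed Hodge structures are real. A \emph{variation of Hodge structures} is a direct sum of pure polarizable real variations with quasi-unipotent local monodromy. The last condition is automatic if there is a lattice. Forms with values in such a variation carry the total Hodge bidegree, and $d=\partial'+\partial''$ with components of bidegrees $(1,0)$ and $(0,1)$. Set
$$
z=1-u,\qquad w=u,\qquad D=w\partial'-z\partial'',\qquad \Delta=dD=\partial''\partial'.
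$$
Denote by $\nu$ the operator multiplying coefficients of weight $-k$ by $k-1$.

We use the following results of \cite[Theorem 1.8 and Section 5]{G1}; see also \cite{K}. A mixed Hodge structure $V$ has a unique \emph{Green operator} $G=\sum_{p,q\ge1}G_{p,q}$ on $\gr^WV_\C$, with $G_{p,q}$ of bidegree $(-p,-q)$, and a unique family of splittings $\phi_u:\gr^WV_\C\to V_\C$ of $W$, such that
\begin{equation}\label{split}
\phi_u^{-1}\partial_u\phi_u=\nu G_u,\qquad G_u:=\sum z^{p-1}w^{q-1}G_{p,q},
\end{equation}
$\phi_1$ respects $F$, and $\phi_0$ respects $\overline F$. They are functorial and compatible with tensor products, and $(\gr^WV,G)$ determines $V$. In a variation, $\phi_u$ pulls the connection back to $d+\omega$, where
\begin{equation}\label{tw}
\omega=\xi+DG_u
\end{equation}
and $\xi$ is a real closed $1$-form of bidegree $(0,0)$. This statement is local on the base. Flatness reads
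\begin{equation}\label{flat}
\Delta G_u=-\omega\wedge\omega,\qquad \partial_u\omega=d(\nu G_u)+[\omega,\nu G_u].
\end{equation}

\paragraph{The twistor frame at a puncture.} Choose a local parameter $e^{2\pi i\tau}$ at $s\in S$, and put
$$
y={\rm Im}\,\tau,\qquad \eta=\tau-\overline\tau,\qquad \tau_u=w\tau+z\overline\tau .
$$
Let $V$ be the space of multivalued flat sections of an admissible variation near $s$, and $N$ the logarithm of the unipotent part of the monodromy. The filtration $F_\infty=\lim e^{-\tau N}F(\tau)$ and the relative weight filtration $M$ form the limit mixed Hodge structure, and $N$ is a morphism of type $(-1,-1)$ \cite{SZ}. Denote its splitting and Green operator by $\widehat\phi_u$ and $\widehat G$. Put $U=\gr^MV_\C$. The \emph{twistor frame} is
$$
\chi_u:=e^{\tau_uN}\widehat\phi_u:\ U\longrightarrow V_\C .
$$
A form is \emph{negligible} if, in a flat frame and for bounded ${\rm Re}\,\tau$, it decays with all derivatives faster than any power of $y$. We write $O(\eta^{-j})$ for an element of $\eta^{-j}\C\{\eta^{-1}\}$ plus a negligible term.

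For a variation of Hodge structures $\V$, let $H$ be the grading of $U$ by the $M$-weight minus the $W$-weight. There is a unique $\mathfrak{sl}_2$-triple $(N,H,N^+)$, with $[N^+,N]=H$. Let $P_s(\V)\subset U$ be the subspace killed by $N^+$ and fixed by the semisimple part of the monodromy.

\subsection{Relative completions of fundamental groups of curves}\label{rel}

Let $\cP$ be a full subcategory of variations of Hodge structures on $Y$ containing the constant ones, and closed under sums, summands, duals and tensor products. For example, $\cP$ may consist of all of them. Let $\V_\lambda$ be the irreducible complex local systems occurring in $\cP$. By \cite{D}, each underlies a complex variation, unique up to a shift of the bigrading, which we fix.

The \emph{relative completion} $\cG_x$ is the Tannaka group of the real local systems whose irreducible constituents occur in $\cP$. It is an extension of the proreductive monodromy group $R_x$ of $\cP$ by a prounipotent group. The Lie algebra $\uu_x$ of the latter is free pronilpotent, and \cite{H2}
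\begin{equation}\label{ab}
H_1(\uu_x)_\C=\prod_\lambda H^1(Y,\V_\lambda)^\vee\otimes\V_{\lambda,x}.
\end{equation}

Let $\cM$ be the category of admissible variations $\cV$ with $\gr^W\cV\in\cP$. There is an exact sequence of Tannaka groups
\begin{equation}\label{tann}
1\longrightarrow\cG_x\longrightarrow\pi_1(\cM,x)\longrightarrow\pi_1({\rm MHS})\longrightarrow1 .
\end{equation}
See \cite{H3}, or \cite[Theorem 1.1, Corollary 1.2]{DE}, whose proof applies with real coefficients and to any $\cP$. The images of $\uu$ in the variations $\End\cV$ are subvariations. Their projective limit is the standard variation of mixed Hodge structures on $\uu$ \cite{H1,H3,J}. Its limit at $s$ is the mixed Hodge structure at the tangential base point given by the local parameter.

\subsection{Hodge correlators with coefficients}\label{def}

\paragraph{Harmonic forms.} Let $\cH(\V)$ be the space of square integrable $\V$-valued $1$-forms killed by $\partial'$ and $\partial''$. By \cite{Z} it is isomorphic to $H^1(X,j_*\V)$, where $j:Y\hookrightarrow X$, and dual to $\cH(\V^\vee)$. The \emph{harmonic projection} $\Pi\beta\in\cH(\V)$ of a $1$-form $\beta$ is defined by
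$$
\int_Y\langle\alpha,\Pi\beta\rangle=\int_Y\langle\alpha,\beta\rangle,\qquad \alpha\in\cH(\V^\vee).
$$

\paragraph{Green functions.} The superscript $c$ denotes the projection onto the maximal constant summand of a variation. Fix a real smooth $2$-form $\mu$ of mass one with compact support in $Y$. For each Hodge type $(a,b)$ and $x\in Y$ there is a unique section $g(x,\cdot)$ of $\V_x^{a,b}\otimes(\V^\vee)^{-a,-b}$ with the following properties (Section \ref{sec3}):
\begin{itemize}
\item $\int_Y\langle\Delta g(x,\cdot),f\rangle=f(x)-\int_Yf^c\mu$ for test sections $f$ of $\V^{a,b}$, and $\int_Yg(x,\cdot)^c\mu=0$.
\item Near $s\in S$ it equals, up to a negligible term, the $(-a,-b)$-component of a single-valued flat section $g^{a,b}(x,s)$ of $\V^{a,b}_x\otimes\V^\vee$.
\end{itemize}
We choose the sections $g^{a,b}(x,s)$ for the $\V_\lambda$ and extend by linearity; nothing will depend on the choice. Summing over Hodge types, we put $(g*\rho)(x)=\int_Y\langle g(x,\cdot),\rho\rangle$ for a $2$-form $\rho$.

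\paragraph{The Lie algebra $\LL$.} The product
$$
\prod_\lambda\Bigl(\cH(\V_\lambda)\oplus\bigoplus_{s\in S}P_s(\V_\lambda)(-1)\Bigr)^\vee\otimes\V_\lambda
$$
is the complexification of a pro-object of $\cP$. Its Casimir elements are a real harmonic form $\xi$ of bidegree $(0,0)$ and real vectors $n_s\in P_s$ of bidegree $(-1,-1)$, and it is universal for such data. Let $\LL$ be the pronilpotent Lie algebra it generates, with the single relation
\begin{equation}\label{relation}
\sum_{s\in S}n_s^c=\int_Y(\xi\wedge\xi)^c .
\end{equation}
Products are taken in the completed enveloping algebra, so $\xi\wedge\xi=\frac12[\xi,\xi]$. The relation eliminates one generator, so $\LL$ is free.

\paragraph{Eisenstein series.} Let $n_{s,k}$ be the component of $n_s$ in the weight $-k$ part of $\LL$. It has $H$-weight $k-2$, so $k\ge2$. On this part $M_{-k-1}\subset{\rm Im}\,N$. Hence, modulo ${\rm Im}\,N$, the polynomial $\widehat\phi_u(n_{s,k})$ has degree at most $k-2$, and equals $\sum_{p+q=k}z^{p-1}w^{q-1}n_{s;p,q}$ for unique $n_{s;p,q}$. Set
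$$
\cE(x):=\sum_{s\in S}\ \sum_{p,q\ge1}z^{p-1}w^{q-1}\langle g^{-p,-q}(x,s),n_{s;p,q}\rangle .
$$

\begin{definition}
Let $T$ be a rooted plane trivalent tree. If it has one edge, put $\Phi_T=\cE$ and $\omega_T=\xi+D\cE$. If it branches at the vertex next to the root into $T'$ and $T''$, put
\begin{equation}\label{tree}
\Phi_T=-g*(\omega_{T'}\wedge\omega_{T''}),\qquad \omega_T=D\Phi_T .
\end{equation}
The Hodge correlators with coefficients in $\cP$ are the coefficients of $\Phi:=\sum_T\Phi_T$.
\end{definition}

So $\Phi_T$ is an integral over the internal vertices of $T$, taken from the leaves towards the root. Internal edges carry Green functions, and leaves carry harmonic forms or Eisenstein series. With $\omega:=\sum_T\omega_T$ we have
\begin{equation}\label{rec}
\Phi=\cE-g*(\omega\wedge\omega),\qquad \omega=\xi+D\Phi .
\end{equation}
This determines $\Phi$ by induction on the weight, and shows that it takes values in $\LL_\C$.

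\paragraph{Specialization.} The root may be moved to a puncture. In the twistor frame of $\LL$ at $s$, let $\Phi_{[0]}$ be the constant term of $\Phi$ in powers of $\eta$, and $\xi_{[1]}$ the coefficient of $\eta^{-1}d\tau_u$ in $\xi$. We will see that $\xi_{[1]}$ has only negative $H$-weights. Put
\begin{equation}\label{sp}
\Sp_s\Phi:=\Phi_{[0]}+H^{-1}\xi_{[1]}+\nu^{-1}[N^+,\widehat G_u](n_s).
\end{equation}
Here and in Theorem \ref{main}, the operators $N,H,N^+,\widehat G_u$ are those of $\LL$ at $s$. They are local invariants of the coefficients.

\subsection{The relative completion via Hodge correlators}

\begin{theorem}\label{main}
(i) The integrals in (\ref{tree}) and (\ref{Gxi}) converge absolutely, and $\Sp_s\Phi$ is defined.

(ii) There is a canonical isomorphism $\LL\cong\gr^W\uu$ of Lie algebras in the pro-objects of $\cP$. Under it, the connection form (\ref{tw}) of the standard variation $\uu$ is $\ad\omega$, and the Green operator of $\uu_x$ is
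$$
\bG_u+\ad\Phi(x).
$$
Here $\bG_u=\sum z^{p-1}w^{q-1}\bG_{p,q}$ is the flat derivation of $\LL_\C$ determined by
\begin{align}
\bG_u(n_s)&=[n_s,\Sp_s\Phi]+N(\Sp_s\Phi)-\widehat G_u(n_s),\qquad s\in S,\label{Gn}\\
(\nu\bG_u)(\xi+\Pi D\cE)&=\Pi\bigl([\omega,\nu\Phi]+d\nu\cE-\partial_u(D\cE)\bigr).\label{Gxi}
\end{align}

(iii) For every $u$, the holonomy of $d+\omega$ extends from $\pi_1(Y,x)$ to an isomorphism $\cG_x\to\exp(\LL_x)\rtimes R_x$ over $\C$. On $\uu_x$ it induces $\phi_u^{-1}$.

(iv) At a tangential base point at $s$, the Green operator of $\uu$ is $\widehat G_u+\bG_u+\ad\Sp_s\Phi$.
\end{theorem}

Formula (\ref{Gn}) gives $\bG_u$ on the generators dual to the spaces $P_s$. The form $\Pi D\cE$ takes values in these generators, so (\ref{Gxi}) gives $\bG_u$ on the others.

\paragraph{Example.} Let $\cP$ consist of the constant variations, so that $\uu=\pi_1^{\rm nil}(Y)\otimes\R$. Then $N=\widehat G=0$, harmonic forms are negligible, and the formulas become
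$$
\bG_u(n_s)=[n_s,\Phi_{[0]}],\qquad (\nu\bG_u)(\xi)=\Pi[\omega,\nu\Phi].
$$
The root is decorated by a puncture in the first and by a harmonic form in the second. Up to normalizations, these are the formulas for the special derivation of \cite{G1}. Our proof does not use \cite[Theorem 1.12]{G1}.

\vskip 2mm
The same correlators describe all admissible variations on $Y$.

\begin{theorem}\label{all}
For $\cV\in\cM$, let $\LL=\gr^W\uu$ act on $\gr^W\cV$. Then the connection form (\ref{tw}) of $\cV$ is the image of $\omega$, and $G_u$ is the image of $\Phi$ plus a flat endomorphism.
\end{theorem}

\begin{corollary}
Let $Z$ be a smooth connected quasi-projective variety, and $Y\to Z$ a map from a smooth affine curve which is surjective on $\pi_1$. For any category of coefficients on $Z$, the Green operator of the relative completion of $\pi_1(Z)$ is induced by the operator $\bG_u+\ad\Phi(x)$ of $Y$.
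\end{corollary}

Indeed, take on $Y$ the category generated by the pull-backs. Then $\uu(Y)\to\uu(Z)$ is a surjective morphism of mixed Hodge structures. Such curves exist by the Lefschetz theorem.

\paragraph{Remarks.} 1. Theorem \ref{main} identifies the Green operator and the splitting themselves. So it applies fiberwise to any family of curves in which the $\uu_x$ form a variation. The correlators are then coefficients of its twistor connection, and (iii) gives the flat structure.

2. The order of integration in (\ref{tree}) is part of the definition. We do not claim absolute convergence over all vertices at once.

\subsection{The structure of the paper}

In Section \ref{sec2} we find the asymptotics of twistor connections at a puncture. In Section \ref{sec3} we construct the Green functions and a class of forms stable under (\ref{tree}). In Section \ref{sec4} we apply Green's formula to an arbitrary admissible variation, and deduce Theorems \ref{main} and \ref{all}. Section \ref{sec5} treats modular curves.

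\section{Twistor connections near a puncture}\label{sec2}

\subsection{Mixed variations}

Fix $s\in S$ and an admissible variation $\cV$. The superscript $0$ marks objects attached to $\gr^W\cV$. So $(N^0,H,N^+)$ acts on $\gr^WU$. The following lemma is due to Deligne; see \cite{KP}.

\begin{lemma}\label{del}
There is a unique bigraded splitting $U\cong\gr^WU$ for which $n:=N-N^0$ commutes with $N^+$. It is real, functorial and compatible with tensor products.
\end{lemma}

\begin{proof}
The part $n_k$ of $n$ lowering $W$ by $k$ has $H$-weight $k-2$. Change the splitting by $1+c$, where $c$ lowers $W$ by $k$, and so has $H$-weight $k$. This adds $[N^0,c]$ to $n_k$ and keeps $n_j$ for $j<k$. Now $\ad N^0$ maps $H$-weight $k$ isomorphically onto a complement of ${\rm Ker}\ad N^+$ in weight $k-2$. Induction on $k$ gives existence and uniqueness, and uniqueness gives the rest.
\end{proof}

We identify $U$ with $\gr^WU$ in this way. Notice that $n_1=0$ and $(\ad N^0)^{k-1}n_k=0$.

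\begin{theorem}\label{local}
Put $\sigma=\widehat G_u-\widehat G^0_u$. Then
$$
\psi:=\chi_u^{-1}\phi_u\chi_u^0=1-\eta^{-1}[N^+,\sigma]+O(\eta^{-2}).
$$
\end{theorem}

At $u=1$ the leading term expresses the convergence of Deligne's grading; compare \cite{KP,Pe,BP,KNU}. We need all $u$, and the next term. The proof views $\phi_u$ as a trivialization of a Rees bundle, as in \cite{K}.

\begin{proof}
The coefficients of $\phi_u$, and the Hodge projectors on $\gr^WV$, are regular functions of $(F,\overline F)$ on the locus where the induced filtrations on $\gr^WV$ are opposite. This locus is defined by the non-vanishing of a determinant, which on the nilpotent orbit is a non-zero polynomial in $\eta$. Since $e^{-\tau N}F(\tau)$ converges exponentially fast, replacing $F(\tau)$ by $e^{\tau N}F_\infty$ changes these functions by negligible terms. We make this replacement. Then $\psi$ is a polynomial in $u$ whose coefficients are rational functions of $\eta$ alone.

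\vskip 2mm
1) \emph{The points $u=0,1$.} Let $\Lambda$ act on a bigraded space by $z^pw^q$ in bidegree $(p,q)$. For any mixed Hodge structure, (\ref{split}) shows that the $(-p,-q)$-component of $\phi_1^{-1}\phi_u$ is divisible by $z^p$. So $\phi_u\Lambda^{-1}$ maps $\gr^WV_\C[[z]]$ onto $\sum_pz^{-p}F^p[[z]]$. This lattice does not involve the weight filtration.

The four structures $(V,W)$, $(V,M)$, $(\gr^WV,W)$, $(\gr^WV,M)$, each with the filtration $F(\tau)$, have splittings $\phi_u$, $\chi_u$, $1$, $\chi^0_u$. Hence $\widetilde\psi:=\Lambda\psi\Lambda^{-1}$ has no pole at $z=0$. In the same way it has none at $w=0$. So it is a polynomial in $z$.

\vskip 2mm
2) \emph{The point $u=\infty$.} Write $A\sim1$ if $A\to1$ as $z\to\infty$. This relation is preserved under conjugation by matrices which are holomorphic and invertible at infinity.

For any mixed Hodge structure, the part of $\phi_0^{-1}\phi_u$ lowering the weight by $k>0$ has degree at most $k-1$ in $u$. Only the term linear in $G$ reaches this degree. So $\Lambda\phi_0^{-1}\phi_u\Lambda^{-1}=1+z^{-1}G+\cdots$. For the limit structure this gives
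$$
\Lambda\chi_0^{-1}\chi_u\Lambda^{-1}=e^{\eta N/z}a,\qquad a=1+z^{-1}\widehat G+\cdots,
$$
where the series $a$ in $z^{-1}$ is independent of $\eta$. For $(V,W,F(\tau))$ the degree bound gives $z^{\sf w}\chi_0^{-1}\phi_u\chi_0^0z^{-\sf w}\sim1$, where $\sf w$ is the $W$-grading of $U$. The matrix $z^{\sf w}\Lambda^{-1}z^{H}$ is holomorphic and invertible at infinity. Therefore, putting $\zeta=z/\eta$,
\begin{equation}\label{inf}
\zeta^{-H}e^{N/\zeta}\,a\,\widetilde\psi\,(a^0)^{-1}e^{-N^0/\zeta}\zeta^{H}\sim1 .
\end{equation}

\vskip 2mm
3) \emph{Removing $N$.} We claim that
\begin{equation}\label{fact}
\zeta^{-H}e^{N/\zeta}e^{-N^0/\zeta}\zeta^H\sim1,\qquad \zeta^{-H}e^{N^0/\zeta}=b(\zeta)e^{\zeta N^+},
\end{equation}
with $b$ holomorphic and invertible at infinity. Indeed, $e^{N/\zeta}e^{-N^0/\zeta}-1$ is a linear combination of products of the operators $\zeta^{-1-j}(\ad N^0)^jn_k$ with $j\le k-2$. Conjugation by $\zeta^{-H}$ changes the exponent of $\zeta$ to $j-k+1<0$. The second formula comes from the identity in $SL_2$
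$$
\begin{pmatrix}\zeta^{-1}&0\\1&\zeta\end{pmatrix}=\begin{pmatrix}\zeta^{-1}&-1\\1&0\end{pmatrix}\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}.
$$
Let $A,\theta,A^0$ be the conjugates of $a,\widetilde\psi,a^0$ by $e^{\zeta N^+}$. Then (\ref{inf}) becomes $A\theta(A^0)^{-1}\sim1$.

\vskip 2mm
4) \emph{Expansion in $\eta^{-1}$ at fixed $\zeta$.} We have $A=1+\eta^{-1}\zeta^{-1}e^{\zeta\ad N^+}\widehat G+\cdots$, and similarly for $A^0$. Further, $\theta=\sum_{i\ge i_0}\eta^{-i}\theta_i(\zeta)$ with polynomials $\theta_i$ of bounded degree. If $i_0<0$, then $\theta_{i_0}$ vanishes at infinity, hence is zero. So there are no negative indices, and the next two orders give
$$
\theta_0=1,\qquad \theta_1=-\zeta^{-1}(e^{\zeta\ad N^+}-1)(\widehat G-\widehat G^0).
$$
Substituting $\zeta=z/\eta$ we get $\widetilde\psi=1-\eta^{-1}[N^+,\widehat G-\widehat G^0]+O(\eta^{-2})$. It remains to conjugate by $\Lambda^{-1}$, noting that $[N^+,\widehat G_{p,q}]$ has bidegree $(1-p,1-q)$.
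\end{proof}

\begin{corollary}\label{asym}
In the frame $\chi_u^0$, the twistor connection of $\cV$ satisfies
$$
\omega=(n+O(\eta^{-1}))d\tau_u+O(\eta^{-2})d\eta,\qquad \nu G_u=\eta n+O(1).
$$
Moreover $\widehat G_u=\widehat G_u^0+\Sp_sG_u$, where $\Sp_s$ is given by (\ref{sp}) for the variation $\End\gr^W\cV$.
\end{corollary}

\begin{proof}
Let $\widehat\nu$ be the analogue of $\nu$ for $M$, so that $\nu=\widehat\nu+\ad H$. Differentiating $\phi_u=\chi_u\psi(\chi_u^0)^{-1}$ we find, in the frame $\chi_u^0$,
\begin{align*}
\omega&=(\psi^{-1}N\psi-N^0)d\tau_u+\psi^{-1}d\psi=(n+\eta^{-1}B+O(\eta^{-2}))d\tau_u+O(\eta^{-2})d\eta,\\
\nu G_u&=\psi^{-1}(\eta N+\widehat\nu\widehat G_u)\psi+\psi^{-1}\partial_u\psi-\eta N^0-\widehat\nu\widehat G^0_u=\eta n+B+\widehat\nu\sigma+O(\eta^{-1}),
\end{align*}
where $B=-[N,[N^+,\sigma]]$. We have $[N,N^+]=-H$. Since $N$ commutes with $\widehat G_u$ and $N^0$ with $\widehat G^0_u$, we also have $[N,\sigma]=-[n,\widehat G_u^0]$. Hence
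$$
B=[H,\sigma]-[[N^+,\widehat G^0_u],n].
$$
So the constant term of $\nu G_u$ is $\nu\sigma-[[N^+,\widehat G^0_u],n]$. This recovers $\sigma$ in $W$-weights $\le-2$. In weight $-1$ the first line gives $\xi_{[1]}=[H,\sigma]$. There $\sigma$ has negative $H$-weights, because it lowers $M$ by at least $2$.
\end{proof}

\subsection{Pure variations}

\begin{proposition}\label{pure}
Let $\V$ be a variation of Hodge structures, and $u\ne0,1$. In the frame $\chi_u$:

(a) The Hodge components $v^{p,q}$ of a single-valued flat section $v$ near $s$ are $O(1)$.

(b) If $f$ depends on $\eta$ only, then $Df=(f'+O(\eta^{-1})f)d\tau_u+O(\eta^{-2})f\,d\eta$, where $f'=\partial_\eta f$.
\end{proposition}

\begin{proof}
We may assume that $\V$ is a nilpotent orbit of a single weight. Let $\Lambda_\tau$ be the operator $\Lambda$ for the Hodge decomposition at $\tau$, and $\kappa_u=\Lambda\chi_u^{-1}\Lambda_\tau^{-1}$. By step 1) above, $\kappa_u$ is an invertible polynomial in $u$. Put $K=\kappa_u\kappa_1^{-1}$.

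The matrix $z^{-H}e^{\eta N/z}a\kappa_u=z^{-H}\Lambda\chi_0^{-1}\Lambda_\tau^{-1}$ is bounded as $z\to\infty$. By (\ref{fact}), so is $Ae^{\zeta N^+}K$. As in step 4), the leading coefficient of $e^{\zeta N^+}K$ in powers of $\eta^{-1}$ is then constant in $\zeta$. Since $K=1$ at $\zeta=0$, no positive power of $\eta$ occurs. Substituting $\zeta=z/\eta$ gives
$$
K=1+O(\eta^{-1}),\qquad \partial_uK=O(\eta^{-1}).
$$

(a) For every $u$, the vector $\kappa_1\sum z^pw^qv^{p,q}=K^{-1}\Lambda\widehat\phi_u^{-1}v$ is $O(1)$. So each $\kappa_1v^{p,q}$ is $O(1)$, and hence so is $\chi_u^{-1}v^{p,q}=z^pw^q\Lambda^{-1}K\kappa_1v^{p,q}$.

(b) Let $\sf h$ act by $zq-wp$ in total bidegree $(p,q)$, so that $D=d{\sf h}-{\sf h}d$. Let $\widehat{\sf h}$ be the same operator on $U$. On sections ${\sf h}=zw\Lambda_\tau^{-1}\partial_u\Lambda_\tau$. Since $\Lambda_\tau=\kappa_u^{-1}\Lambda\chi_u^{-1}$, in our frame
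$$
{\sf h}=\widehat{\sf h}-zw(\eta N+\widehat\nu\widehat G_u)+O(\eta^{-1}).
$$
On scalar forms ${\sf h}\,d\eta=-d\tau_u$ and ${\sf h}\,d\tau_u=(z-w)d\tau_u-zw\,d\eta$. Using $df=f'd\eta+Nf\,d\tau_u$ we get
$$
Df=\bigl(f'-[{\sf h},N]f-(z-w)Nf\bigr)d\tau_u+({\sf h}'+zwN)f\,d\eta .
$$
The claim follows, since $[\widehat{\sf h},N]=(w-z)N$.
\end{proof}

\section{Green functions and tree integrals}\label{sec3}

Fix $u\ne0,1$, and let $\cR=\C\{\eta^{-1}\}[\log y]$. Call a $\V$-valued form of degree $0$, $1$ or $2$ \emph{tame} if, in the twistor frame at each puncture and up to a negligible term, it lies respectively in
$$
U\otimes\cR,\qquad U\otimes(\cR\,d\tau_u+\eta^{-2}\cR\,d\eta),\qquad U\otimes\eta^{-2}\cR\,d\eta\wedge d\tau_u .
$$
Twistor frames are functorial and compatible with tensor products. So products and contractions of tame forms are tame. A scalar tame $2$-form is absolutely integrable.

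\subsection{Construction of Green functions}

\begin{lemma}\label{solve}
Let $\V$ have weight $a+b$. Let $\rho$ be a negligible $2$-form of bidegree $(a+1,b+1)$ with $\int_Y\rho^c=0$. Then $\rho=\Delta f$ for a section $f$ of $\V^{a,b}$ which near each puncture is, up to a negligible term, the $(a,b)$-component of a single-valued flat section.
\end{lemma}

\begin{proof}
Near a puncture the equation $\overline\partial f=\beta$ with $\beta$ negligible has a negligible solution. To see this, expand in Fourier series in ${\rm Re}\,\tau$, and integrate the positive modes from a finite height and the others from infinity. So negligible forms give a fine filtered resolution of the logarithmic de Rham complex of Deligne's extension with residue eigenvalues in $(0,1]$.

By \cite{Z,S}, this complex computes $H^*_c(Y,\V)$ with its Hodge filtration, and its Hodge spectral sequence degenerates. Moreover, the image of $H^1_c(Y,\V)$ in $H^1(Y,\V)$ is a pure quotient of weight $a+b+1$.

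The class of $\rho$ in $H^2_c$ is zero. Hence $\rho=d\alpha=d\beta$ with negligible $\alpha\in F^{a+1}$ and $\beta\in\overline F^{b+1}$. The pure quotient equals $F^{a+1}\oplus\overline F^{b+1}$. So, after changing $\alpha$ and $\beta$ by closed forms of the same kind, $\alpha-\beta=dh$ on $Y$. Integrating from infinity shows that near each puncture $h$ is flat up to a negligible term. Finally,
$$
\partial'h^{a,b}+\partial''h^{a+1,b-1}=\alpha^{a+1,b},
$$
and applying $\partial''$ gives $\Delta h^{a,b}=(d\alpha)^{a+1,b+1}=\rho$.
\end{proof}

On each Hodge component, $\Delta$ is elliptic with the principal symbol of the scalar Laplacian. Cut off a local fundamental solution at $x$, which has a logarithmic singularity. Correct it by Lemma \ref{solve} for $\V^\vee$, and subtract a constant section. This gives a Green function as in Section \ref{def}. By Proposition \ref{pure}(a), $g(x,\cdot)$ is tame at the punctures.

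\paragraph{Green's formula.} For a scalar $1$-form put $J\beta=w\beta^{0,1}-z\beta^{1,0}$, so that $D\beta=dJ\beta$. For sections $h$ of $\V^\vee$ and $f$ of $\V$, the Leibniz rule gives
$$
\langle h,\Delta f\rangle-\langle\Delta h,f\rangle=d\,\Wr(h,f),\qquad \Wr(h,f):=\langle h,Df\rangle+J\langle dh,f\rangle .
$$
Let $Y_y$ be the curve truncated at height $y$ at each puncture, and $\oint_s$ the integral from $iy$ to $iy+1$. By Stokes' formula,
\begin{equation}\label{green}
f(x)=\int_Yf^c\mu+\int_{Y_y}\langle g(x,\cdot),\Delta f\rangle+\sum_s\oint_s\Wr(g(x,\cdot),f).
\end{equation}
We need two facts about the boundary terms.

First, suppose that $h$ and $f$ have pure types which are not opposite. Then $\langle h,\partial'f\rangle=-\langle\partial'h,f\rangle$ is a $(0,1)$-form and $\langle h,\partial''f\rangle=-\langle\partial''h,f\rangle$ is a $(1,0)$-form, so $\Wr(h,f)=0$. Thus for single-valued flat $v$ and for $f$ of type $(a,b)$,
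\begin{equation}\label{per}
\oint_s\Wr(v^{-a,-b},f)=\oint_s\langle v,Df\rangle=\oint_s\langle v,\partial'f\rangle .
\end{equation}
The last equality holds because $D=\partial'-zd$.

Second, if $h$ and $f$ are tame then $\oint_s\Wr(h,f)\to0$. This follows from Proposition \ref{pure}(b), the inclusion $\partial_\eta\cR\subset\eta^{-1}\cR$, and $J\,d\tau_u=-zw\,d\eta$. Applying (\ref{green}) to the difference of two Green functions, we see that $g$ is unique, and therefore functorial.

\subsection{Convergence}

\begin{proposition}\label{conv}
Let $\rho$ be a tame $2$-form. Then $g*\rho$ converges absolutely, and both $g*\rho$ and $D(g*\rho)$ are tame.
\end{proposition}

\begin{proof}
The integral converges since $g(x,\cdot)$ is tame. By Proposition \ref{pure}(b), for $f$ depending on $\eta$ only,
$$
\Delta f=\bigl(f''+O(\eta^{-1})f'+O(\eta^{-2})f\bigr)d\eta\wedge d\tau_u .
$$
Up to negligible terms, this is an ordinary differential operator with a regular singularity at infinity. By the Frobenius method it maps $U\otimes\cR$ onto $U\otimes\eta^{-2}\cR$. Averaging over the semisimple part of the monodromy and cutting off, we get a tame $f_1$ with $\rho-\Delta f_1$ negligible.

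By Lemma \ref{solve} and Proposition \ref{pure}(a), there is a tame $f_2$ such that $f=f_1+f_2$ satisfies $\Delta f=\rho-c\mu$ for a constant section $c$. The boundary terms in (\ref{green}) tend to zero, and $g*(c\mu)=0$. So $g*\rho=f-\int f^c\mu$ is tame. Proposition \ref{pure}(b) shows that $Df$ is tame.
\end{proof}

\section{Mixed Hodge structures via Hodge correlators}\label{sec4}

\subsection{Green's formula for an admissible variation}

Let $\cV\in\cM$. Denote by $G^\cV,\xi^\cV,\omega^\cV$ its data (\ref{tw}), and by $n_s^\cV$ the operators of Lemma \ref{del}.

\begin{proposition}\label{form}
There is a unique morphism of Lie algebras $\LL\to\End\gr^W\cV$ in the pro-objects of $\cP$ sending $\xi$ to $\xi^\cV$ and $n_s$ to $n_s^\cV$. If $\cE^\cV$ is the image of $\cE$, then
\begin{equation}\label{key}
G_u^\cV=C_u+\cE^\cV-g*(\omega^\cV\wedge\omega^\cV),\qquad C_u:=\int_Y(G_u^\cV)^c\mu .
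\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript $\cV$. By Corollary \ref{asym}, $\omega$ is tame, and so is its weight $-1$ part $\xi$. Let $Q$ polarize the weight $-1$ part of $\End\gr^W\cV$. Since $\xi$ is real of bidegree $(0,0)$, the tame form $Q(\xi\wedge\xi)$ is a non-zero constant multiple of its $L^2$-density. So $\xi$ is square integrable. Being closed and of pure bidegree, it is harmonic.

Stokes' formula for the constant weight $-2$ part of $d\omega=-\omega\wedge\omega$ gives (\ref{relation}). This proves the first claim.

Let $v$ be a single-valued flat section near $s$ of the dual of the weight $-k$ part, $k\ge2$. It is constant in the twistor frame. By (\ref{per}) and Corollary \ref{asym}, for every $u$,
$$
\sum_{p+q=k}z^{p-1}w^{q-1}\oint_s\langle v,\partial'G_{p,q}\rangle=\oint_s\langle v,\omega\rangle\ \longrightarrow\ \langle v,\widehat\phi^0_u(n_{s,k})\rangle .
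$$
The monomials on the left are linearly independent. Hence
$$
\lim\oint_s\Wr(v^{p,q},G_{p,q})=\lim\oint_s\langle v,\partial'G_{p,q}\rangle=\langle v,n_{s;p,q}\rangle .
$$
Now apply (\ref{green}) to $f=G_u$. Since $G_u$ grows polynomially, the negligible part of $g$ does not contribute to the limit of the boundary terms. That limit is therefore $\cE$, whatever the choice of $g^{a,b}(x,s)$. By (\ref{flat}), the middle term tends to $-g*(\omega\wedge\omega)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{all}}

\paragraph{1. The map $\LL\to\gr^W\uu$.} By (\ref{tann}), $\uu_x$ consists of the functorial families of operators in $W_{-1}\End\cV_x$, $\cV\in\cM$, which obey the Leibniz rule on tensor products and vanish for constant $\cV$. Define $\K_x$ in the same way, with $\gr^W\cV_x$ in place of $\cV_x$.

The splitting $\phi_u$ is a tensor isomorphism between these two fiber functors. Conjugation by it is the splitting (\ref{split}) of $\End\cV$, and hence of $\uu$. So $\gr^W\uu=\K$, and over $\C$ we get
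\begin{equation}\label{semi}
\phi_u^{-1}:\ \cG_x\stackrel{\sim}{\longrightarrow}\exp(\K_x)\rtimes R_x .
\end{equation}
By the definition of $\omega^\cV$, this map sends a loop to the family of holonomies of the $d+\omega^\cV$.

The families $\xi^\cV$ and $n_s^\cV$ are functorial, obey the Leibniz rule and vanish for constant $\cV$. So Proposition \ref{form} gives a morphism $\LL\to\K$.

\paragraph{2. It is an isomorphism.} Let $\K'$ be its image. Since $DC_u=0$, formulas (\ref{tw}) and (\ref{key}) show, by induction on the weight, that the family $\omega^\cV$ takes values in $\K'_\C$. So (\ref{semi}) maps $\pi_1(Y,x)$ into $\exp(\K'_x)\rtimes R_x$. As $\pi_1(Y,x)$ is Zariski dense in $\cG_x$, we get $\K'=\K$.

The space of local coinvariants of $\V_\lambda$ at $s$ has dimension $\dim P_s(\V_\lambda)$. So the Leray spectral sequence of $j$ gives
$$
\dim H^1(Y,\V_\lambda)=\dim\cH(\V_\lambda)+\sum_s\dim P_s(\V_\lambda)-\dim H^0(Y,\V_\lambda).
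$$
The right hand side is the multiplicity of $\V_\lambda$ in $H_1(\LL)$. By (\ref{ab}) and (\ref{semi}), the left hand side is its multiplicity in $H_1(\K)$. Thus the surjection $\LL\to\K$ is bijective on $H_1$. Since $\K$ is free, it is an isomorphism.

\paragraph{3. The sum over trees.} Identify $\LL$ with $\K$. By (\ref{key}), the families $G^\cV_u-C_u$ and $\omega^\cV$ take values in $\LL_\C$ and solve (\ref{rec}). Denote them for the moment by $\Phi'$ and $\omega'$. Corollary \ref{asym} applies to them, since $C_u$ is constant in the twistor frame.

We check that the leaves are tame. For $\xi$ this is known. The constant part of $\cE$ is a combination of scalar Green functions on $X$ with poles in $S$, so $D\cE^c$ is tame. Grade $\LL$ by length in its free generators. The term $g*(\omega'\wedge\omega')$ has length at least two, and only a constant generator was eliminated by (\ref{relation}). So $\cE-\cE^c$ is the non-constant length one part of $\Phi'$. Therefore $D(\cE-\cE^c)$ is a component of $\omega'$, and is tame.

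By Proposition \ref{conv} and induction on $T$, every integral (\ref{tree}) converges absolutely and every $\omega_T$ is tame. The integrands are polynomial in $u$, so convergence extends to $u=0,1$. The solution of (\ref{rec}) is unique, so $\Phi=\Phi'$ and $\omega=\omega'$.

This proves Theorem \ref{all} and, by (\ref{semi}), part (iii) of Theorem \ref{main}. It also shows that the Green operator of $\uu$ is $\bG_u+\ad\Phi$, with the flat derivation $\bG_u:=\ad C_u$.

\paragraph{4. The punctures.} By Corollary \ref{asym}, $\Sp_s\Phi$ is defined, and the limit Green operator of any $\cV$ is $\widehat G^0_u+C_u+\Sp_s\Phi$. Passing to the adjoint action gives (iv). This operator commutes with $N=N^0+n_s$, while $N^0$ commutes with $\widehat G^0_u$ and $C_u$. Hence
$$
[C_u,n_s]=[n_s,\Sp_s\Phi]+[N^0,\Sp_s\Phi]-[\widehat G^0_u,n_s],
$$
which is (\ref{Gn}).

\paragraph{5. The harmonic forms.} The second equation (\ref{flat}) now reads
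\begin{equation}\label{last}
(\nu\bG_u)(\omega)=[\omega,\nu\Phi]+d\nu\Phi-\partial_u\omega .
\end{equation}
We pair it with a harmonic form $\alpha$ of pure bidegree. Any such form is the image of $\xi$ under a flat map. Since $n_{s,1}=0$ and $[n_s,n_s]=0$, Corollary \ref{asym} gives
$$
\alpha=O(\eta^{-1})d\tau_u+O(\eta^{-2})d\eta,\qquad [\omega,\nu\Phi]=O(1)d\tau_u+O(\eta^{-1})d\eta .
$$
So $\Pi[\omega,\nu\Phi]$ converges absolutely. So do $\Pi\omega$, $\Pi D\cE$ and their derivatives in $u$.

Write $\Phi-\cE=\sum z^{p-1}w^{q-1}f_{p,q}$. This section is tame by Proposition \ref{conv}. Hence $\langle\alpha,d(\Phi-\cE)\rangle$ is absolutely integrable and $\oint_s\langle\alpha,\Phi-\cE\rangle\to0$. Varying $u$, we get the same for each $f_{p,q}$, and so $\int\langle\alpha,df_{p,q}\rangle=0$. For reasons of bidegree at most one of $\langle\alpha,\partial'f_{p,q}\rangle$ and $\langle\alpha,\partial''f_{p,q}\rangle$ is non-zero. Therefore
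$$
\Pi\partial'f_{p,q}=\Pi\partial''f_{p,q}=0 .
$$
The remaining integral $\Pi d\nu\cE$ converges absolutely because all the other terms of (\ref{last}) do. Applying $\Pi$ to (\ref{last}) gives (\ref{Gxi}). Theorem \ref{main} is proved.

\section{An example: Rankin--Selberg integrals of higher weight}\label{sec5}

Let $Y=\Gamma\backslash\mathfrak H$, where $\Gamma\subset SL_2(\R)$ is a torsion free lattice whose cusps have unipotent stabilizers, with a cusp of width one at $\infty$. Let $\cP$ be generated by the standard variation $\V_1$, whose Hodge line is spanned by $e(\tau)=e_1+\tau e_2$. Put $\V_r={\rm Sym}^r\V_1$.

The space $\cH(\V_r)$ is spanned by the forms $f(\tau)e(\tau)^rd\tau$ and their conjugates, where $f$ is a cusp form of weight $r+2$. They are negligible, so (\ref{Gxi}) becomes $(\nu\bG_u)(\xi)=\Pi[\omega,\nu\Phi]$.

The space $P_\infty(\V_r)$ is spanned by $e_1^r$. For $r>0$ the corresponding coefficient of $\nu\cE$ is the real analytic Eisenstein series
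$$
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\gamma^*\bigl(\eta\,e(\tau_u)^r\bigr).
$$
Indeed, $D(\eta\,e(\tau_u)^r)=(r+1)e(\tau_u)^rd\tau_u$ is closed, and only the term $\gamma=1$ contributes to the limit of the boundary terms in (\ref{green}).

Take cusp forms $f=\sum a_ne^{2\pi in\tau}$ and $h=\sum b_ne^{2\pi in\tau}$ of weights $a+2$ and $b+2$. Consider the tree with one internal vertex, with $f$ at the root, and $\overline h$ and the Eisenstein series at the leaves. Suppose that $|a-b|\le r\le a+b$ and that $m=2+(a+b+r)/2$ is an integer. Since $\tau-\tau_u=z\eta$ and $\tau_u-\overline\tau=w\eta$, the invariant trilinear form takes on $e(\tau)^a\otimes e(\overline\tau)^b\otimes e(\tau_u)^r$ a non-zero multiple of the value $z^{m-b-2}w^{m-a-2}\eta^{m-2}$. Unfolding the Eisenstein series, we find that the correlator is a non-zero constant times
$$
z^{m-b-2}w^{m-a-2}\ \frac{(m-1)!}{(4\pi)^m}\sum_{n\ge1}\frac{a_n\overline{b_n}}{n^m}.
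$$
Thus these Rankin--Selberg values are matrix coefficients of the Green operator of the relative completion, as anticipated in \cite[Section 1.2]{G1}. In level one they were found among its periods by Brown \cite{B1}. The trees with more vertices give the remaining coefficients.

\end{document}
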